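\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in, centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Short proofs of multi-point decay in $\Z^d$]{Short proofs of the decay of multi-point correlation functions in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three multi-point correlation bounds of Han and Yang \cite{HY}, with better rates for the two that involve the sum distance. The bound for the maximal distance rests on one observation: a correlation matrix becomes singular once its long-range entries are deleted. In the disordered case that bound is false as originally stated. We give a counterexample, and prove a corrected bound with the optimal exponent under the original hypothesis.
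\end{abstract}

\maketitle

\section{Introduction}
For free fermions and for Gaussian fields, the two-point function determines all higher correlation functions, as determinants, Pfaffians or sums over pairings. In many models the two-point function is known to decay. One would like to transfer this decay to the multi-point functions without paying for the factorial number of terms in their expansions. Han and Yang \cite{HY} gave three bounds of this kind in arbitrary dimension. Our purpose is to show that each needs only a few lines of proof.

We begin with the setting. Write $[n]=\{1,\dots,n\}$, and let $|\cdot|$ be the Euclidean norm. Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ be $n$-element subsets of $\Z^d$. Consider a matrix $M=(m_{jk})$, typically $m_{jk}=\la\delta_{x_j},\rho(H)\delta_{y_k}\ra$ for a one-particle Hamiltonian $H$, whose entries decay in $|x_j-y_k|$. The problem is to bound $\det M$ in terms of the symmetrized maximal and sum distances
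\[
D_m(X,Y):=\min_{\pi\in S_n}\max_{j\in[n]}|x_j-y_{\pi(j)}|,
\qquad
D_s(X,Y):=\min_{\pi\in S_n}\sum_{j=1}^n|x_j-y_{\pi(j)}|.
\]

Sims and Warzel \cite{SW} obtained decay in $D_m$ for $d=1$, using the order of $\Z$, and asked about higher dimensions. Also for $d=1$, Bravyi and K\"onig \cite[Lemma 3]{BK} estimated the permutation sum that governs decay in $D_s$. Aza, Bru and de Siqueira Pedra \cite{ABP} treated all $d$, with the smaller Hausdorff distance. The distances $D_m$ and $D_s$ for all $d$ are the subject of Theorems 1.1--1.3 of \cite{HY}, and our three theorems carry the same numbers. All references to \cite{HY} are to its arXiv version.

The first theorem concerns $D:=D_m(X,Y)$. It contains two estimates, which differ in the set of matrix positions being summed over. The basic estimate uses
\[
\cF:=\{(j,k)\in[n]^2:\ |x_j-y_k|\geq D\}.
\]
The refined estimate uses the cluster of \cite{HY}, defined as follows. Among the permutations attaining $D_m(X,Y)$, take any one with the fewest pairs of length exactly $D$. Relabel $Y$ so that it is the identity, which does not change $|\det M|$. Fix any $j_0$ with $|x_{j_0}-y_{j_0}|=D$. Write $j\to k$ if $|x_j-y_k|<D$, let $\cC$ be the set of indices reachable from $j_0$ by one or more arrows, and put
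\[
\cR:=(\cC\cup\{j_0\})\times([n]\setminus\cC).
\]
Every arrow starting in $\cC\cup\{j_0\}$ ends in $\cC$, so $\cR\subset\cF$. Below, $\|M\|$ is the operator norm, and suprema over $t$ are assumed measurable.

\begin{theorem}\label{thm:max}
Let $K:[0,\infty)\to[0,\infty)$, $C,\mu>0$ and $1\leq p\leq2$. Let $M^\omega(t)=(m^\omega_{jk}(t))_{j,k\in[n]}$ be random matrices with $\|M^\omega(t)\|\leq1$ for all $\omega,t$, and
\begin{equation}\label{eq:assume}
\Big(\E\sup_t|m^\omega_{jk}(t)|^p\Big)^{1/p}\leq Ce^{-\mu K(|x_j-y_k|)}\quad\text{for all } j,k.
\end{equation}
Then, both for $\cE=\cF$ and for $\cE=\cR$,
\begin{equation}\label{eq:max}
\E\sup_t|\det M^\omega(t)|\leq C\Big(\sum_{(j,k)\in\cE}e^{-p\mu K(|x_j-y_k|)}\Big)^{1/p}.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{HY} assumes \eqref{eq:assume} with $p=1$ and asserts \eqref{eq:max} with $p=2$. For deterministic matrices \eqref{eq:assume} does not depend on $p$, so we recover both of its estimates exactly. \emph{For random matrices and $d\geq2$ the assertion is false}, even if $C$ is replaced in the conclusion by another constant independent of $n$; see Proposition \ref{prop:counter}. The correct bound under the original hypothesis is \eqref{eq:max} with $p=1$. By the Cauchy--Schwarz inequality, and because the left side is at most $1$, that bound implies
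\begin{equation}\label{eq:two}
\E\sup_t|\det M^\omega(t)|\leq
\min\bigg\{nC\Big(\sum_{\cE}e^{-2\mu K(|x_j-y_k|)}\Big)^{1/2},\
\sqrt C\Big(\sum_{\cE}e^{-\mu K(|x_j-y_k|)}\Big)^{1/2}\bigg\}.
\end{equation}
Thus the estimates of \cite{HY} do hold with an extra factor $n$, and also with $(\sqrt C,\mu/2)$ in place of $(C,\mu)$.

The second theorem concerns $D_s$. For $\eps>0$ let
\[
Z_\eps:=\sum_{z\in\Z^d}e^{-\eps|z|}<\infty.
\]

\begin{theorem}\label{thm:sum}
Let $C,\mu>0$, and suppose $|m_{jk}|\leq Ce^{-\mu|x_j-y_k|}$ for all $j,k\in[n]$. Then for every $0<\eps<\mu$,
\[
\sum_{\pi\in S_n}\prod_{j=1}^n|m_{j\,\pi(j)}|\leq(CZ_\eps)^n\,e^{-(\mu-\eps)D_s(X,Y)}.
\]
\end{theorem}

The third theorem covers Pfaffians and the bosonic Wick rule. For a $2n$-element set $X=\{x_1,\dots,x_{2n}\}\subset\Z^d$, let
\[
D_s(X):=\min_{\pi\in S_{2n}}\sum_{j=1}^n|x_{\pi(2j-1)}-x_{\pi(2j)}|.
\]

\begin{theorem}\label{thm:pf}
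Let $C,\mu>0$, and suppose $|m_{jk}|\leq Ce^{-\mu|x_j-x_k|}$ for all $j,k\in[2n]$. Then for every $0<\eps<\mu$,
\[
\frac1{n!}\sum_{\pi\in S_{2n}}\prod_{j=1}^n|m_{\pi(2j-1)\,\pi(2j)}|\leq(2eCZ_\eps)^n\,e^{-(\mu-\eps)D_s(X)}.
\]
\end{theorem}

\begin{remark}
Theorems 1.2 and 1.3 of \cite{HY} have the rate $\mu/(2\sqrt d)$, so they follow by taking $\eps=\mu/2$. The rate $\mu$ itself cannot be reached in Theorem \ref{thm:sum} with a prefactor exponential in $n$. Indeed, for $X=\{1,\dots,n\}$, $Y=\{n+1,\dots,2n\}$ and $m_{jk}=e^{-\mu|x_j-y_k|}$, the left side equals $n!\,e^{-\mu D_s(X,Y)}$.
\end{remark}

Our last result is the counterexample.

\begin{proposition}\label{prop:counter}
Let $d\geq2$. For every integer $D\geq2$ there are configurations $X,Y\subset\Z^d$ with $D_m(X,Y)=D$ and a random matrix $M$ such that
\[
\|M\|\leq1,\qquad \E|m_{jk}|\leq e^{-|x_j-y_k|},\qquad \E|\det M|\geq\frac1{2e}.
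\]
For these configurations and every fixed $\lambda>1$, we have $\sum_{\cF}e^{-\lambda|x_j-y_k|}\to0$ as $D\to\infty$.
\end{proposition}

Taking $\lambda=2$ contradicts both disordered estimates of \cite[Theorem 1.1]{HY}. Taking $\lambda$ close to $1$ shows that the exponent $\mu$ in the last sum of \eqref{eq:two}, or in \eqref{eq:max} with $p=1$, cannot be increased. The faulty step is the appeal to convexity at the end of \cite[Section 4]{HY}. It requires $\E(\sum a_i^2)^{1/2}\leq(\sum(\E a_i)^2)^{1/2}$, whereas Jensen's inequality gives the reverse.

We now compare the proofs. For Theorem \ref{thm:max}, Han and Yang construct the cluster, use it to split $M$ into four blocks, rotate the rows using a null vector of a rectangular block, and apply Hadamard's inequality. We also use a null vector, but get it directly: the definition of $D_m$ says that deleting the entries in $\cF$ kills every term of the determinant. The basic estimate therefore needs no minimal permutation, cluster or block decomposition. The cluster enters only because the refined estimate is stated in terms of it, and there we repeat the short exchange argument of \cite[Lemma 4.1]{HY}. For Theorems \ref{thm:sum} and \ref{thm:pf}, Han and Yang count the permutations of each total length in the sup norm and sum the resulting series in several regimes. We avoid the count by extracting most of the exponential and then summing over all maps in place of permutations, so that the sum factorizes.

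The tools are classical. The bound on the least singular value by the distance to a singular matrix is the easy part of the Eckart--Young theorem \cite{EY}. The link between zero patterns and vanishing determinants goes back to Frobenius and K\H{o}nig. Elsner and Friedland \cite{EF} proved a closely related result: $(|m_{jk}|^2)$ dominates a doubly stochastic matrix times the square of the least singular value. With Birkhoff's theorem, this also gives the Hilbert--Schmidt bound in Lemma \ref{lem:delete}. The splitting of the exponential is the usual device behind Chernoff bounds. None of these results is assumed below.

Section \ref{sec:app} records two applications. Theorems \ref{thm:max}, \ref{thm:sum} and \ref{thm:pf} are proved in Sections \ref{sec:max}, \ref{sec:sum} and \ref{sec:pf}, and Proposition \ref{prop:counter} in Section \ref{sec:counter}.

\section{Applications: the Ising model and dynamical localization}\label{sec:app}
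Consider the nearest neighbor ferromagnetic Ising model on $\Z^d$ with zero field and $\beta<\beta_c$. By \cite{ABF}, $0\leq\la\sigma_x\sigma_y\ra_\beta\leq Ce^{-\mu|x-y|}$ for some $C,\mu>0$. Newman's Gaussian inequality \cite{N} states that
\[
\la\sigma_{x_1}\cdots\sigma_{x_{2n}}\ra_\beta\leq\frac1{2^nn!}\sum_{\pi\in S_{2n}}\prod_{j=1}^n\la\sigma_{x_{\pi(2j-1)}}\sigma_{x_{\pi(2j)}}\ra_\beta .
\]
By Theorem \ref{thm:pf}, the right side is at most $(eCZ_\eps)^ne^{-(\mu-\eps)D_s(X)}$. This gives \cite[Theorem 2.2]{HY} with a better rate.

The application of \cite[Theorem 1.1]{HY} to localization survives the correction. Let $H_\omega$ be a random self-adjoint operator on $\ell^2(\Z^d)$ with $\E\sup_t|\la\delta_x,e^{-itH_\omega}\delta_y\ra|\leq Ce^{-\mu|x-y|}$ for all $x,y$. Submatrices of a unitary operator have norm at most $1$. Hence Theorem \ref{thm:max} with $p=1$ gives, for $0<\eps<\mu$,
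\[
\E\sup_t\big|\det(\la\delta_{x_j},e^{-itH_\omega}\delta_{y_k}\ra)_{j,k}\big|
\leq Cn\sum_{|z|\geq D_m(X,Y)}e^{-\mu|z|}
\leq CZ_\eps\,n\,e^{-(\mu-\eps)D_m(X,Y)}.
\]

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}
We say that $\cE\subset[n]^2$ \emph{meets every permutation} if for each $\pi\in S_n$ there is a $j$ with $(j,\pi(j))\in\cE$.

\begin{lemma}\label{lem:delete}
Let $M\in\C^{n\times n}$ satisfy $\|M\|\leq1$, and let $\cE$ meet every permutation. Let $B$ agree with $M$ on $\cE$ and vanish elsewhere. Then
\[
|\det M|\leq\|B\|\leq\Big(\sum_{(j,k)\in\cE}|m_{jk}|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Every term in the expansion of $\det(M-B)$ has a zero factor, so $Mv=Bv$ for some unit vector $v$. The singular values of $M$ lie in $[0,1]$ and their product is $|\det M|$. Hence $|\det M|$ is at most the least of them:
\[
|\det M|\leq\min_{\|u\|=1}\|Mu\|\leq\|Mv\|=\|Bv\|\leq\|B\|.
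\]
Finally, the operator norm is at most the Hilbert--Schmidt norm.
\end{proof}

Suppose $\cE$ meets every permutation. Since $p\leq2$, the lemma gives $|\det M^\omega(t)|^p\leq\sum_{\cE}|m^\omega_{jk}(t)|^p$. Since $p\geq1$, it follows that
\[
\Big(\E\sup_t|\det M^\omega(t)|\Big)^p\leq\E\sup_t|\det M^\omega(t)|^p\leq\sum_{(j,k)\in\cE}\E\sup_t|m^\omega_{jk}(t)|^p,
\]
and \eqref{eq:assume} yields \eqref{eq:max}. The set $\cF$ meets every permutation by the definition of $D_m$, so the basic estimate is proved.

For $\cR$, note first that $j_0\notin\cC$. Otherwise a shortest chain $j_0\to\cdots\to j_0$ is a cycle. The permutation that follows this cycle and fixes all other indices has no pair longer than $D$, and has fewer pairs of length $D$ than the identity, contrary to our choice. Thus $\cC\cup\{j_0\}$ has more elements than $\cC$, and no permutation maps it into $\cC$. That is, $\cR$ meets every permutation. \qed

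\begin{remark}
In the deterministic case the lemma also gives a bound independent of $n$, as \cite[Theorem 1.1]{SW} does for $d=1$. By the Schur test, $\|B\|$ is at most the largest of the absolute row and column sums of $B$. Taking $\cE=\cF$, we get
\[
|\det M|\leq C\sum_{z\in\Z^d,\ |z|\geq D_m(X,Y)}e^{-\mu K(|z|)}.
\]
By Proposition \ref{prop:counter}, this does not extend to the disordered case with $p=1$ and $d\geq2$.
\end{remark}

\section{Proof of Theorem \ref{thm:sum}}\label{sec:sum}
Every $\pi\in S_n$ satisfies $\sum_j|x_j-y_{\pi(j)}|\geq D_s(X,Y)$, so
\[
\prod_{j=1}^n|m_{j\,\pi(j)}|\leq C^ne^{-(\mu-\eps)D_s(X,Y)}\prod_{j=1}^ne^{-\eps|x_j-y_{\pi(j)}|}.
\]
The sum of the last product over $S_n$ is at most its sum over all maps $\pi:[n]\to[n]$, which is
\[
\prod_{j=1}^n\sum_{k=1}^ne^{-\eps|x_j-y_k|}\leq Z_\eps^n,
\]
because the points $y_k$ are distinct. \qed

\section{Proof of Theorem \ref{thm:pf}}\label{sec:pf}
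By the definition of $D_s(X)$, every $\pi\in S_{2n}$ satisfies
\[
\prod_{j=1}^n|m_{\pi(2j-1)\,\pi(2j)}|\leq C^ne^{-(\mu-\eps)D_s(X)}\prod_{j=1}^ne^{-\eps|x_{\pi(2j-1)}-x_{\pi(2j)}|}.
\]
The sum of the last product over all maps $\pi:[2n]\to[2n]$ is
\[
\Big(\sum_{j,k=1}^{2n}e^{-\eps|x_j-x_k|}\Big)^n\leq(2nZ_\eps)^n.
\]
Divide by $n!$ and use $n^n/n!\leq e^n$. \qed

\section{Proof of Proposition \ref{prop:counter}: a counterexample in the disordered case}\label{sec:counter}
It suffices to work in $\Z^2\subset\Z^d$. Let $L=\lfloor e^{D-1}\rfloor$, so that $\frac1{2e}\leq Le^{-D}\leq\frac1e$. Put
\[
\Lambda=[L]\times\{0,D\},\qquad X=\Lambda\setminus\{(1,D)\},\qquad Y=\Lambda\setminus\{(1,0)\}.
\]
For $\ell\in[L]$ consider the U-shaped path
\[
(1,0),\ (2,0),\ \dots,\ (\ell,0),\ (\ell,D),\ (\ell-1,D),\ \dots,\ (1,D).
\]
Let $f_\ell:X\to Y$ be the bijection that sends each point of the path except the last to its successor, and fixes the points off the path. It moves $(\ell,0)$ by $D$ and every other point by at most $1$. The lower row of $\Lambda$ contains $L$ points of $X$ and only $L-1$ points of $Y$, so every bijection moves some point by at least $D$. Hence $D_m(X,Y)=D$.

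Index the rows of $M$ by $X$ and its columns by $Y$. For each $\ell\in[L]$, let $M$ be the permutation matrix of $f_\ell$ with probability $e^{-D}$. With the remaining probability let $M=0$. Then $\|M\|\leq1$ and $\E|\det M|=Le^{-D}\geq\frac1{2e}$.

If $|x-y|\leq1$, then $\E|m_{xy}|\leq Le^{-D}\leq e^{-1}\leq e^{-|x-y|}$. If $|x-y|>1$, then $m_{xy}=0$ unless $x=(\ell,0)$ and $y=(\ell,D)$ for some $\ell$. In that case only $f_\ell$ contributes, and $\E|m_{xy}|=e^{-D}=e^{-|x-y|}$.

Finally, $|X|=2L-1\leq e^D$. Therefore, for $\lambda>1$,
\[
\sum_{\substack{x\in X,\ y\in Y\\|x-y|\geq D}}e^{-\lambda|x-y|}
\leq e^D\sum_{z\in\Z^2,\ |z|\geq D}e^{-\lambda|z|}
\leq\sum_{z\in\Z^2,\ |z|\geq D}e^{-(\lambda-1)|z|}.
\]
The right side is the tail of a convergent series, so it tends to $0$ as $D\to\infty$. \qed

\begin{thebibliography}{9}

\bibitem{ABF} Aizenman, M., Barsky, D.J. and Fern\'andez, R., 1987. The phase transition in a general class of Ising-type models is sharp. J. Stat. Phys., 47, pp.~343--374.

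\bibitem{ABP} Aza, N.J.B., Bru, J.-B. and de Siqueira Pedra, W., 2018. Decay of complex-time determinantal and Pfaffian correlation functionals in lattices. Commun. Math. Phys., 360, pp.~715--726.

\bibitem{BK} Bravyi, S. and K\"onig, R., 2012. Disorder-assisted error correction in Majorana chains. Commun. Math. Phys., 316, pp.~641--692.

\bibitem{EY} Eckart, C. and Young, G., 1936. The approximation of one matrix by another of lower rank. Psychometrika, 1, pp.~211--218.

\bibitem{EF} Elsner, L. and Friedland, S., 1995. Singular values, doubly stochastic matrices, and applications. Linear Algebra Appl., 220, pp.~161--169.

\bibitem{HY} Han, R. and Yang, F., 2024. Decay of multi-point correlation functions in $\Z^d$. Commun. Math. Phys., 405(2). arXiv:2208.02416.

\bibitem{N} Newman, C.M., 1975. Gaussian correlation inequalities for ferromagnets. Z. Wahrscheinlichkeitstheorie verw. Gebiete, 33, pp.~75--93.

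\bibitem{SW} Sims, R. and Warzel, S., 2016. Decay of determinantal and Pfaffian correlation functionals in one-dimensional lattices. Commun. Math. Phys., 347, pp.~903--931.

\end{thebibliography}

\end{document}
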